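\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{theorem1}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\bf p}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lct}{lct}

\title[Exceptional complete intersection singularities]{Exceptional complete intersection singularities and their hyperplane sections}
\author{Claude}
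\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An exact criterion of exceptionality and of weak exceptionality is proved for the isolated semi-quasihomogeneous canonical complete intersection singularities whose largest weights are small compared with the sum of all weights. It applies to every such hypersurface singularity of multiplicity at least $25$. We show that the $\alpha$-invariant of the exceptional divisor of the weighted blow-up is computed by a hyperplane section.
\end{abstract}
\maketitle

\section*{\bf Introduction}

The three-dimensional exceptional hypersurface singularities were classified by Kudryavtsev \cite{K1,K2}. In every dimension the exceptional log Fano pairs with standard coefficients are bounded \cite{Bir}. Boundedness does not tell which singularities are exceptional, since the definition involves divisors of all degrees. Here this question is reduced to hyperplane sections for a wide class of higher-dimensional singularities.

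Grade $S=\CC[x_1,\ldots,x_N]$ by a primitive vector $\pp=(p_1,\ldots,p_N)$, where $0<p_1\le\dots\le p_N$. Let $f_1,\ldots,f_q$, $q\ge1$, be quasihomogeneous polynomials of degrees $d_1,\ldots,d_q$ without linear terms. Assume that they define a complete intersection $Z$ such that $Z^\circ=Z\setminus\{0\}$ is smooth. Let $R=\CC[Z]$ and let $\mm\subset R$ be the ideal of the origin. Put
$$a=p_1,\qquad |\pp|=\sum p_i,\qquad I=|\pp|-\sum d_l,$$
and let $B_r$ be the sum of the $r$ largest weights.

For a nonzero quasihomogeneous $g\in\mm$ put
$$c(g)=\deg g\cdot\lct(Z^\circ,g).$$
We call $g$ a {\it hyperplane section} if $g\notin\mm^2$, that is, if $g$ becomes a coordinate after a quasihomogeneous coordinate change. Let $h$ be the least value of $c$ on the hyperplane sections. It exists because they form a bounded family.

\begin{theorem1}
Let $(X,0)\subset(\CC^N,0)$ be given by the polynomials $F_l=f_l+(\text{terms of higher weight})$, $1\le l\le q$. Assume that $I>0$, $N>3q$ and
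\begin{equation}\tag{$*$}
|\pp|\ge (q+5)B_{3q+1}.
\end{equation}
Let $(Y,E)\to(X,0)$ be the purely log terminal blow-up induced by the $\pp$-blow-up of $\CC^N$. Then the following statements hold.
\begin{enumerate}
\item Every prime quasihomogeneous $g\in\mm$ which is not a hyperplane section satisfies $c(g)>a$.
\item One has $\alpha(E,\Diff_E(0))=h/I$ and $\frac57a\le h\le a$.
\item The singularity $(X,0)$ is exceptional $($respectively weakly exceptional$)$ if and only if the pair $\big(Z^\circ,\frac{I}{\deg \ell}\{\ell=0\}\big)$ is klt $($respectively lc$)$ for every hyperplane section $\ell$.
\end{enumerate}
\end{theorem1}

\begin{proof}
Theorem \ref{prime} gives (1) and the inequality $c(g)\ge\frac57a$ for all prime $g$. Since $h\le c(x_1)\le a$, proposition \ref{factor} shows that $h$ is the minimum of $c$ over all $g$ and that $h\ge\frac57a$. Now (2) and (3) follow from proposition \ref{crit}.
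\end{proof}

The equations need not be general, no well-formedness is assumed, and the ratio $p_N/p_1$ can be arbitrarily large. A hypersurface of multiplicity at least $25$ with $I>0$ satisfies $(*)$. Indeed, its equation contains a monomial $x_N^kx_j$ with $k\ge24$, so $|\pp|>d_1>24p_N\ge6B_4$. Condition $(*)$ excludes small dimensions, and we do not prove the criterion without it. The constants are not claimed to be optimal.

For the del Pezzo hypersurfaces studied in \cite{CPS}, a case-by-case computation showed that $\alpha$ is attained on a hyperplane section. In higher dimensions lower bounds for $\alpha$ were obtained for weighted hypersurfaces of index one \cite{ST}. The exact value is known, for example, for smooth complete intersections of large index \cite{LZ}.

Statement (2) is a weighted form of Tian's conjecture that $\alpha$ is computed by hyperplane sections. The original conjecture holds for smooth quartic surfaces and fails for general surfaces of degree at least $8$ in $\PP^3$ \cite{ACS}. The closest earlier argument is in \cite[Appendix A]{Zh}. There Zhuang proves, for a class of smooth complete intersections, that $\alpha$ is attained in some degree.

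Our proof uses three known ideas: the residual cones of Pukhlikov and Suzuki \cite{Pu,Su}, the comparison of a divisor with a codimension two cycle as in \cite{Zh}, and the deduction of degree bounds from vanishing theorems \cite{BEL,dFEM2}. Two steps make the estimates independent of $p_N/p_1$. First, we construct a residual surface carrying a vector field of degree $-a$ tangent to $Z$. Second, we estimate the threshold of a multiplier ideal of $Z$ on the ambient space.

In \S 1 exceptionality is expressed through the numbers $c(g)$. They are estimated in \S 2. In \S 3 the outcome is collected in a table and made explicit for hypersurfaces.

\section{\bf Structure of the weighted blow-up}

We keep the notation and assumptions of the main theorem. Since $B_{3q+1}\ge(3q+1)|\pp|/N$, condition $(*)$ gives $N\ge(q+5)(3q+1)$. In particular $n=\dim Z\ge3q+3$.

\begin{definition}\cite{Sh,Pr}
A klt singularity is {\it exceptional} if every lc boundary on it has at most one exceptional divisor of log discrepancy zero. It is {\it weakly exceptional} if its plt blow-up is unique. For a log Fano pair $(E,\Delta)$ the number $\alpha(E,\Delta)$ is the infimum of the thresholds $\lct(E,\Delta;D)$ over the effective $\QQ$-divisors $D\sim_\QQ-(K_E+\Delta)$.
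\end{definition}

Let $(Y,E)\to(X,0)$ be a plt blow-up with centre $0$. Then $(X,0)$ is exceptional (respectively weakly exceptional) if and only if $(E,\Diff_E(0)+D)$ is klt (respectively lc) for every effective $\QQ$-divisor $D\sim_\QQ-(K_E+\Diff_E(0))$. See \cite[4.9]{Pr}, \cite[2.1]{K0} and \cite[\S 3]{CS}. In our situation this takes the following standard form.

\begin{proposition}\label{crit}
The $\pp$-blow-up induces a plt blow-up of $(X,0)$, and $\alpha(E,\Diff_E(0))=\inf_g c(g)/I$. The singularity $(X,0)$ is exceptional $($respectively weakly exceptional$)$ if and only if $c(g)>I$ $($respectively $c(g)\ge I)$ for all $g$.
\end{proposition}

\begin{proof}
The variety $Y$ is the quotient of
$$\{t^{-d_l}F_l(t^{p_1}x_1,\ldots,t^{p_N}x_N)=0,\ 1\le l\le q\}\subset(\CC^N\setminus0)\times\CC$$
by $\CC^*$ acting with weights $(\pp,-1)$. This total space is smooth along its smooth divisor $\{t=0\}=Z^\circ$. The stabilizers are finite, and they are trivial in codimension one. Hence $(Y,E)$ is plt and $E=\Proj R$. The log discrepancy of $E$ is $I>0$, so the Gorenstein singularity $(X,0)$ is canonical.

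By adjunction, $K_E+\Diff_E(0)$ corresponds to the canonical class $\OO(-I)$ of the orbifold $[Z^\circ/\CC^*]$. The effective divisors $D\sim_\QQ-(K_E+\Diff_E(0))$ therefore pull back exactly to the divisors $\frac I{\deg g}\operatorname{div}(g)$ on $Z^\circ$. The klt and lc properties of the corresponding pairs agree.
\end{proof}

\begin{proposition}\label{factor}
Every nonzero quasihomogeneous $g\in\mm$ has a prime quasihomogeneous factor $g'$ with $c(g')\le c(g)$.
\end{proposition}

\begin{proof}
An isolated complete intersection singularity of dimension at least four is factorial \cite[XI.3.14]{SGA}. Hence the graded ring $R$ is factorial. The divisor $\operatorname{div}(g)/\deg g$ is a convex combination of the similar divisors of the prime factors, and the lc property is convex.
\end{proof}

\begin{remark}\label{facts}
We use three properties of the threshold of an ideal on a smooth germ.
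\begin{enumerate}
\item It does not increase under restriction to a smooth subvariety \cite[\S 9.5]{La}.
\item It increases by $q$ if $q$ new coordinates are adjoined both to the germ and to the ideal \cite[\S 9.5]{La}.
\item On a surface, an ideal of finite colength with threshold $\lambda$ has Samuel multiplicity at least $4/\lambda^2$ \cite{dFEM1}.
\end{enumerate}
The log discrepancy of a divisorial valuation $v$ is denoted by $A(v)$.
\end{remark}

\section{\bf Investigation of the thresholds of prime divisors}

We first bound the threshold along subvarieties of large dimension. Then we show that a small threshold at one point produces such a subvariety.

\begin{proposition}\label{residual}
Let $g\in\mm$ be quasihomogeneous of degree $e$ with reduced divisor $D$. Let $W\subset Z$ be an irreducible closed $\CC^*$-invariant subvariety with $\dim W\ge3q+1$. Suppose that $\lct_x(Z,g)\le\lambda$ for all $x\in W\setminus0$, where $0<\lambda<1$ is rational. Then
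$$\frac{4(1-\lambda)}{\lambda^2}\le\frac{e(e-a)}{a^2}.$$
\end{proposition}

\begin{proof}
Cutting $W$ by quasihomogeneous forms, we can assume that $\dim W=3q+1$. Its codimension $r$ in $Z$ is at least $2$.

{\it Step 1. The equations.} Choose a quasihomogeneous system of parameters $u_0,\ldots,u_{3q}$ of $\CC[W]$ of a common degree $M$. Let $W'$ be an irreducible component of the cover $\xi_0^M=u_0,\ldots,\xi_{3q}^M=u_{3q}$ of $W$, where $\deg\xi_i=1$. Then $\CC^*$ acts freely on $W'\setminus0$, and $\OO(1)$ is an ample line bundle on the $3q$-dimensional variety $V=\Proj\CC[W']$. Put $\delta=\OO(1)^{3q}$. Write $x(w)\in W$ for the image of $w\in W'$.

Let $\mathcal S=\bigoplus_{i=1}^N\CC[W']_{p_i-a}$. At any $w\ne0$ the elements of $\mathcal S$ take all values in $\CC^N$. Take $s=(s^1,s^2,s^3)\in\mathcal S^3$ and two variables $t_1,t_2$ of degree $a$. On $W'\times\CC^2$ define the $\CC^N$-valued functions
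$$y^0=x(w),\qquad y^1=y^0+t_1s^1(w),\qquad y^2=y^1+t_2s^2(w).$$
Lift $g$ to a quasihomogeneous polynomial and put
\begin{gather*}
\varphi^j_l=\frac{f_l(y^j)-f_l(y^{j-1})}{t_j}\quad(j=1,2),\qquad
\varphi^3_l=\sum_i s^3_i\,\frac{\partial f_l}{\partial x_i}(y^2),\\
\gamma_1=g(y^2),\qquad \gamma_2=\sum_i s^3_i\,\frac{\partial g}{\partial x_i}(y^2).
\end{gather*}
These are quasihomogeneous elements of $\CC[W'][t_1,t_2]$ with
$$\deg\varphi_l^j=d_l-a>0,\qquad \deg\gamma_1=e,\qquad\deg\gamma_2=e-a.$$
Where all $\varphi^j_l$ vanish, the point $y^2$ lies on $Z$ and the vector $s^3$ is tangent to $Z$ at $y^2$.

{\it Step 2. The residual surface.} For $t_1=t_2=0$ the $3q$ equations $\varphi^j_l=0$ say that $s^1(w),s^2(w),s^3(w)\in T_{x(w)}Z$. Since $Z^\circ$ is smooth, they define a vector subbundle $\mathcal I\subset V\times\mathcal S^3$ of corank $3q$. It is irreducible, and $\dim\mathcal I=\dim\mathcal S^3$. Hence for general $s$ the equations have
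$$\nu=\delta\prod_{l=1}^q(d_l-a)^3>0$$
simple solutions on $V$, all lying in any dense open subset of $\mathcal I$ fixed in advance. So we can assume at every solution $w$ that $x=x(w)$ is a general point of $W$, that $W'\to W$ is \'etale at $w$, and that $s^1(w),s^2(w),s^3(w)$ are general vectors of $T_xZ$.

Consider the projective variety $P=\Proj\CC[W'][t_1,t_2]$. It has dimension $3q+2$ and degree $\delta/a^2$. Near $(w,0)$ identify it with a slice $\xi_i=\mathrm{const}\ne0$. By the implicit function theorem the equations $\varphi^j_l=0$ define there a smooth surface germ $\Sigma$ with coordinates $t_1,t_2$. The map $\psi=y^2\colon\Sigma\to Z$ satisfies
$$\frac{\partial\psi}{\partial t_j}(0)\equiv s^j(w)\pmod{T_xW},\qquad j=1,2.$$
Thus $\psi$ is an embedding. Its tangent plane defines a general line $L$ in the projective space $\PP^{r-1}$ of normal directions to $W$ at $x$.

{\it Step 3. The functions $\gamma_1,\gamma_2$ have an isolated common zero on $\Sigma$.} Both vanish at $(w,0)$, because $\lambda<1$ implies $x\in\Sing D$.

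Let $\widetilde Z$ be the blow-up of $Z^\circ$ along $W\setminus0$. Its fibre over $x$ is the above $\PP^{r-1}$. Since $D$ is reduced, $\dim\Sing D\le n-2$. The strict transform of $\Sing D$ therefore meets this general fibre in dimension at most $r-3$, and it misses $L$.

Let $\Lambda$ be the closure of the set of pairs $(y,T_yD)$, $y\in D\setminus(W\cup\Sing D)$, in the pull-back to $\widetilde Z$ of the bundle of hyperplanes in $TZ^\circ$. It has dimension $n-1$, and none of its components lies over $W$. So its fibre $\Lambda_x$ has dimension at most $r-2$, and only finitely many points of $\Lambda_x$ lie over the general line $L$. The general vector $s^3(w)$ belongs to none of the corresponding hyperplanes.

Suppose that $\gamma_1=\gamma_2=0$ on an irreducible curve germ $C\subset\Sigma$. Then $\psi(C)\subset D$, and the strict transform of $\psi(C)$ passes through a point of $L$. Hence $\psi(C)\not\subset\Sing D$. The equation $\gamma_2=0$ says that $s^3\in T_yD$ at the general points $y$ of $\psi(C)$. In the limit we get a point of $\Lambda_x$ over $L$ whose hyperplane contains $s^3(w)$, a contradiction. In particular $\gamma_2$ is not constant, so $e>a$.

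{\it Step 4. The upper bound.} Let $i_w$ be the intersection number of $\gamma_1$ and $\gamma_2$ on $\Sigma$. The $\nu$ points $(w,0)$ are isolated solutions, of multiplicities $i_w$, of the $3q+2$ equations $\varphi^j_l=\gamma_1=\gamma_2=0$ on $P$. Suitable powers of these equations are sections of one very ample line bundle. By the refined B\'ezout theorem \cite[\S\S 12.2--12.3]{Fu} the other components of the intersection contribute nonnegatively. Therefore
$$\sum_w i_w\le\frac{\delta}{a^2}\cdot e(e-a)\prod_{l}(d_l-a)^3=\nu\,\frac{e(e-a)}{a^2}.$$
Fix $w$ with $i_w\le e(e-a)/a^2$.

{\it Step 5. The lower bound.} There is a divisorial valuation $v$ over $Z^\circ$ whose centre contains $x$ and for which $A(v)\le\lambda v(g)$. Let $z_1,\ldots,z_n$ be local coordinates on $Z$ at $x$. On a smooth model, the form $dg\wedge dz_2\wedge\dots\wedge dz_n$ has order at least $v(g)-1$ along the divisor of $v$. The form $dz_1\wedge\dots\wedge dz_n$ has order $A(v)-1$. The same holds after permuting the coordinates. So the ideal $\mathfrak j=(\partial g/\partial z_1,\ldots,\partial g/\partial z_n)$ satisfies
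$$v(\mathfrak j)\ge v(g)-A(v)\ge(1-\lambda)v(g).$$
Write $1-\lambda=k/m$ with positive integers $k,m$. Then the ideal $(g^k)+\mathfrak j^m$ has value at least $kv(g)$, and its threshold at $x$ is at most $\lambda/k$.

The vector $s^3$ is tangent to $Z$ along $\psi$, so $\gamma_2\in\mathfrak j\OO_\Sigma$. By remark \ref{facts}(1) the ideal $(\gamma_1^k,\gamma_2^m)\subset\OO_\Sigma$ has threshold at most $\lambda/k$. Its multiplicity is $km\,i_w$. Remark \ref{facts}(3) gives $km\,i_w\ge4k^2/\lambda^2$, that is, $i_w\ge4(1-\lambda)/\lambda^2$.
\end{proof}

\begin{corollary}\label{small}
Let $g$ be prime of degree $e$ and let $\kappa>0$ be rational. Assume that either $\kappa<a$, or $\kappa=\frac75a$ and $e\ge2a$. Then the non-klt locus of $\big(Z^\circ,\frac\kappa e\operatorname{div}(g)\big)$ has dimension at most $3q$.
\end{corollary}

\begin{proof}
Otherwise apply proposition \ref{residual} with $\lambda=\kappa/e<1$ to the closure of a component of largest dimension. Put $\varepsilon=e/a\ge1$ and $\tau=1/\lambda$. We get $4\tau(\tau-1)\le\varepsilon(\varepsilon-1)$. In the first case this is impossible, since $\tau>\varepsilon$. In the second case $\tau=\frac57\varepsilon$, and the inequality becomes $51\varepsilon\le91$. This contradicts $\varepsilon\ge2$.
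\end{proof}

In the next proposition $(*)$ is not needed, and the weights need not be coprime. We also allow $q=0$, in which case $Z=\CC^N$ and $I=|\pp|$.

\begin{proposition}\label{syz}
Let $\mathfrak a\subset R$ be a nonzero ideal generated by quasihomogeneous elements of degree at most $e$, and let $\lambda>0$ be rational. Let $\mathcal J$ be the multiplier ideal of $\mathfrak a^\lambda$ on $Z^\circ$. Put $J=H^0(Z^\circ,\mathcal J)\subset R$. If $\dim R/J\le s\le n-2$, then for $j=0,1$
$$\Tor_j^S(R/J,\CC)_k=0\qquad\text{for all }\ k>\lambda e-I+B_{s+j}.$$
\end{proposition}

\begin{proof}
The ideal $J$ is saturated, so $H^0_\mm(R/J)=0$. The ring $R$ is Cohen--Macaulay. Hence for $1\le i\le n-2$
$$H^i_\mm(R/J)=H^{i+1}_\mm(J)=H^i(Z^\circ,\mathcal J).$$

Take a projective equivariant log resolution $U\to Z^\circ$ with $\mathfrak a\OO_U=\OO_U(-G)$. The quotient $\mathcal U=[U/\CC^*]$ is a projective orbifold. Let $H$ be the pull-back of $\OO(1)$ to it. Then $H$ is nef and big, and $eH-G$ is nef. By local vanishing \cite[9.4.1]{La},
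$$H^i(Z^\circ,\mathcal J)_k=H^i\big(\mathcal U,K_{\mathcal U}+(k+I)H-\lfloor\lambda G\rfloor\big).$$
For $k>\lambda e-I$ the class
$$(k+I)H-\lambda G=\lambda(eH-G)+(k+I-\lambda e)H$$
is nef and big. The group then vanishes for $i>0$ by the Kawamata--Viehweg theorem for orbifolds, which on the coarse space is the usual theorem for klt pairs. Thus all modules $H^i_\mm(R/J)$ vanish in degrees $k>\lambda e-I$, and they are zero for $i>s$.

For any $S$-module $Q$ one has $Q\otimes^L_S\CC\cong R\Gamma_\mm(Q)\otimes_S^L\CC$. Consequently $\Tor_j^S(R/J,\CC)$ is filtered by subquotients of the groups $\Tor^S_{i+j}(H^i_\mm(R/J),\CC)$ with $i\le s$. Compute these groups by the Koszul complex of $x_1,\ldots,x_N$. Its $(i+j)$-th term has generators of degree at most $B_{i+j}\le B_{s+j}$, which gives the bound.
\end{proof}

\begin{corollary}\label{ambient}$($cf. \cite[\S 3]{dFEM2}$)$
Let $\mathfrak b\subset S$ be generated by quasihomogeneous polynomials of degree at most $e$. If $1\le\dim S/\mathfrak b\le s\le N-2$, then
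$$\lct(\CC^N\setminus0,\mathfrak b)\ge\frac{|\pp|-B_s}{e}.$$
\end{corollary}

\begin{proof}
Apply proposition \ref{syz} with $q=0$ and with $\lambda$ equal to this threshold. Then $S/J\ne0$, so $\Tor_0^S(S/J,\CC)$ is nonzero in degree $0$. Hence $0\le\lambda e-|\pp|+B_s$.
\end{proof}

\begin{proposition}\label{point}
Let $g\in\mm$ be nonzero and quasihomogeneous of degree $e$, and let $0<\kappa\le\frac75a$ be rational. If the non-klt locus of $\big(Z^\circ,\frac\kappa e\operatorname{div}(g)\big)$ has dimension at most $3q$, then $c(g)>\frac57\kappa$.
\end{proposition}

\begin{proof}
Suppose that $c(g)\le\frac57\kappa$. Take a divisorial valuation $v$ over $Z^\circ$ with $eA(v)=c(g)v(g)$, and a point $x\in Z^\circ$ of its centre. Let $J$ be the ideal of proposition \ref{syz} for $\mathfrak a=(g)$ and $\lambda=\kappa/e$. By the definition of the multiplier ideal,
$$v(J)>\frac\kappa e\,v(g)-A(v)\ge\frac25A(v).$$
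So $J$ vanishes at $x$ and $\lct_x(Z,J)<\frac52$.

Let $\mathfrak b\subset S$ be the preimage of $J$. The polynomials $f_1,\ldots,f_q$ belong to $\mathfrak b$ and form a part of a local analytic coordinate system at $x$. By remark \ref{facts}(2),
$$\lct_x(\CC^N,\mathfrak b)<q+\tfrac52.$$

Put $B=B_{3q+1}$. Proposition \ref{syz} with $s=3q$ and $j=1$ shows that $\mathfrak b$ is generated in degrees at most $\kappa-I+B<\frac75a+B$. Corollary \ref{ambient} and $(*)$ now give
$$\Big(q+\frac52\Big)\Big(B+\frac75a\Big)>|\pp|-B_{3q}>(q+4)B.$$
Hence $\frac75\big(q+\frac52\big)a>\frac32B\ge\frac32(3q+1)a$. This is false for $q\ge1$.
\end{proof}

\begin{theorem}\label{prime}
Let $g\in\mm$ be prime and quasihomogeneous. Then $c(g)\ge\frac57a$. If $\deg g\ge2a$, in particular if $g\in\mm^2$, then $c(g)>a$.
\end{theorem}

\begin{proof}
Combine corollary \ref{small} with proposition \ref{point}. For the first statement let $\kappa$ tend to $a$ from below. For the second take $\kappa=\frac75a$.
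\end{proof}

\section{\bf Classification of the singularities satisfying $(*)$}

The main theorem gives the following table. The weights and degrees alone decide exceptionality in all lines except the third.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}
\hline
No. & Range of $I$ & Exceptional & Weakly exceptional\\
\hline
1 & $I>a$ & never & never\\
\hline
2 & $I=a$ & never & exactly when $h=a$\\
\hline
3 & $\frac57a\le I<a$ & exactly when $h>I$ & exactly when $h\ge I$\\
\hline
4 & $0<I<\frac57a$ & always & always\\
\hline
\end{tabular}
\end{center}
\medskip

For a hypersurface the number $h$ is read from the equation.

\begin{proposition}\label{hyp}
Let $q=1$, $f=f_1$ and $d=d_1$. For a coordinate $x_j$ of any quasihomogeneous coordinate system put $\lambda_j=\lct(\CC^{N-1}\setminus0,\,f|_{x_j=0})$. Then
$$c(x_j)=p_j\lambda_j,\qquad \lambda_j\ge\min\Big\{1,\frac{|\pp|-p_j-p_N}{d}\Big\}.$$
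Thus $(X,0)$ is exceptional $($respectively weakly exceptional$)$ if and only if $p_j\lambda_j>I$ $($respectively $p_j\lambda_j\ge I)$ for all such coordinates.
\end{proposition}

\begin{proof}
Write $f=\bar f+x_ju$, where $\bar f=f|_{x_j=0}$. At a singular point $x\ne0$ of $\{\bar f=0\}$ one has $u(x)\ne0$, because $Z^\circ$ is smooth. The other variables are then local coordinates on $Z$, and $x_j=-\bar f/u$. At the smooth points both thresholds equal $1$. This proves the equality.

The singular locus of $\{\bar f=0\}$ meets $\{u=0\}$ only at the origin, so it has dimension at most one. If $\lambda_j<1$, apply proposition \ref{syz} to $\CC^{N-1}$ with $\mathfrak a=(\bar f)$, $\lambda=\lambda_j$ and $s=1$. As in corollary \ref{ambient}, we get $0\le\lambda_jd-(|\pp|-p_j)+p_N$.
\end{proof}

In the third line of the table the answer can depend on the coefficients of the equation.

\begin{example}
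Let $\Phi(u,v,w)$ define a smooth plane curve $C$ of degree $60$, and let
$$f=\Phi(u,v,w)+x_1^{29}+\dots+x_{14}^{29}+y_1^{31}+\dots+y_{15}^{31}.$$
The three groups of variables have weights $899$, $1860$ and $1740$. Here $d=53940$, $|\pp|=54837$, $I=897$ and $a=899$. Condition $(*)$ holds, since $6B_4=44640$.

By proposition \ref{hyp} the hyperplane sections of degrees $1740$ and $1860$ have $c>a$. A hyperplane section $\ell$ of degree $899$ is a linear form in $u,v,w$. Let $k$ be the largest local intersection number of the line $\{\ell=0\}$ with $C$. For $k\ge2$ the worst singularity of $f|_{\ell=0}$ outside the origin has the local equation $z^k+\sum x_i^{29}+\sum y_j^{31}$. Therefore
$$c(\ell)=899\cdot\min\Big\{1,\frac1k+\frac{14}{29}+\frac{15}{31}\Big\}
=\min\Big\{899,\ 869+\frac{899}k\Big\},$$
and this also holds for $k=1$. The number $c(\ell)$ is greater than $897$ for $k\le32$ and less than $897$ for $k\ge33$.

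So the singularity $\{f=0\}$ is exceptional if and only if no line has contact of order at least $33$ with $C$. This holds for a general curve. If such a line exists, as for the Fermat curve, the singularity is not even weakly exceptional.
\end{example}

\end{document}
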